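\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Dt}{\partial_t}
\newcommand{\Nx}{\nabla_x}
\newcommand{\Dx}{\Delta_x}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Navier-Stokes-Brinkman-Forchheimer equation]
{The non-autonomous Navier-Stokes-Brinkman-Forchheimer equation with Dirichlet boundary conditions: dissipativity via time differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stone and Zelik on dissipativity in the higher energy space for the 3D Navier-Stokes-Brinkman-Forchheimer equations with Dirichlet boundary conditions and square integrable external forces. The proof compares a solution with its own time shifts. It uses no estimates of the pressure and no regularity theory for the Stokes operator, and it gives a linear bound in place of an exponential one.
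\end{abstract}

\subjclass[2020]{35Q35, 35B45, 35B40, 35B65}
\keywords{Navier-Stokes equation, Brinkman-Forchheimer equation, dissipative estimates, time regularity}
\maketitle
\tableofcontents

\section{Introduction}\label{s0}
Let $\Omega\subset\R^3$ be a bounded smooth domain. We study the problem
\begin{equation}\label{0.BF}
\begin{cases}
\Dt u+(u,\Nx)u+\Nx p+f(u)=\Dx u+g(t),\\
\divv u=0,\quad u\big|_{\partial\Omega}=0,\quad u\big|_{t=0}=u_0
\end{cases}
\end{equation}
for the velocity $u$ and the pressure $p$. The only requirement on the external force is
\begin{equation}\label{0.g}
g\in L^2_{loc}([0,\infty),L^2(\Omega)).
\end{equation}
The nonlinearity is a gradient, $f=\nabla_uF$ with $F\in C^2(\R^3,\R)$, and
\begin{equation}\label{0.f}
\kappa|u|^{r-1}-L\le f'(u)\le C(1+|u|^{r-1}),\qquad r>3,
\end{equation}
in the sense of symmetric matrices, where $\kappa,L,C>0$. Such systems model flows through porous media, see \cite{Str}. The basic example is $f(u)=\alpha|u|^{r-1}u$, $\alpha>0$, plus terms of lower order.

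For $r>3$ the damping makes weak solutions unique, see \cite{KZ} and also \cite{GM,HR}. The next question is whether they are controlled in the higher energy space
$$
\Phi:=H^1_0(\Omega)\cap L^{r+1}(\Omega)\cap\{\divv u=0\}.
$$
As in \cite{SZ}, we write $\|u\|_\Phi^2:=\|\Nx u\|^2_{L^2}+\|u\|^{r+1}_{L^{r+1}}$, although this is not the square of a norm. On the torus one can test the equation with $\Dx u$, but under Dirichlet conditions this leaves a pressure term. Kalantarov and Zelik \cite{KZ} treated time-independent forces by differentiating in time and proving an $H^2$-estimate for the stationary problem.

Forces satisfying only \eqref{0.g} were treated by Stone and Zelik \cite{SZ}, whose proof is the only one known to us. It bounds $u$ in $L^2_{loc}(L^\infty)$ by combining interior and tangential estimates, maximal $L^q$-regularity for the Stokes system with non-zero divergence, and anisotropic embeddings. Our purpose is to obtain their main theorem without any of these tools.

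\begin{theorem}\label{Th0.main}
Let $f=\nabla_uF$, let \eqref{0.g} and \eqref{0.f} hold, and let $u_0\in\Phi$. Then problem \eqref{0.BF} has a unique weak solution $u$, and for all $t\ge0$ we have $u(t)\in\Phi$ and
\begin{multline}\label{0.dis}
\|u(t)\|_\Phi^2+\int_{\max\{t-1,0\}}^t\|\Dt u(s)\|^2_{L^2}\,ds\\
\le C\Big(1+\|u_0\|_\Phi^2e^{-\beta t}+\int_0^te^{-\beta(t-s)}\|g(s)\|^2_{L^2}\,ds\Big).
\end{multline}
The positive constants $C$ and $\beta$ depend only on $f$ and $\Omega$.
\end{theorem}

This is \cite[Theorem 1.1]{SZ}, together with the bound for $\Dt u$ from \cite[Theorem 3.3]{SZ}, with their monotone function $Q$ equal to $Q(z)=C(1+z)$. The function $Q$ obtained in \cite{SZ} grows exponentially, and \cite[Remark 3.5]{SZ} suggests that this may be due to the method. Estimate \eqref{0.dis} confirms that it is.

We start, as in \cite{SZ}, from the identity obtained by testing with $\Dt u$:
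\begin{equation}\label{0.en}
\frac d{dt}E(u)+\|\Dt u\|^2_{L^2}=(g,\Dt u)+(u\otimes u,\Nx\Dt u),
\end{equation}
where $E(u):=\frac12\|\Nx u\|^2_{L^2}+(F(u),1)$. We do not estimate the last term at a fixed time. We integrate it over $[0,T]$ and share the time derivative between its two factors. The inequality that gives uniqueness, applied to $u(t+h)$ and $u(t)$, shows that $\Nx u$ has $\frac12$ of a time derivative in $L^2$ and that $u\otimes u$ has $\frac12+\gamma$ of a time derivative, where
\begin{equation}\label{0.gamma}
\gamma:=\frac{r-3}{2(r-1)}>0.
\end{equation}
These orders add up to more than one. As a result, the integral is at most $CT^\gamma$ times the quantity being estimated, and it is absorbed when $T$ is small.

The ingredients have the following sources. The monotonicity inequality of Lemma \ref{Lem1.mon} is that of \cite{KZ}. Time differences were used as a substitute for spatial regularity by Bul\'\i\v cek, Ettwein, Kaplick\'y and Pra\v z\'ak \cite{BEKP,BKP} in their work on power-law fluids. Gaining half a time derivative of $\Nx u$ in order to bound $\Dt u$ is a key idea in linear non-autonomous maximal regularity, see Dier and Zacher \cite{DZ} and Auscher and Egert \cite{AE}. There it is done with the Hilbert transform, a device going back to Kaplan \cite{Kap}. Lemma \ref{Lem2.Y} is an $L^2$-version of Young's estimate for Stieltjes integrals \cite{You}, proved by the dyadic argument familiar from Marchaud's inequality \cite{Mar}. Our contribution is to combine these ideas so as to close \eqref{0.en}.

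The paper has three further sections. In \S\ref{s1} we collect the standard facts on weak solutions and Galerkin approximations. The new estimate is proved in \S\ref{s2}. In \S\ref{s3} we deduce Theorem \ref{Th0.main} and the corresponding smoothing property.

\section{The basic estimates}\label{s1}
From now on $(\cdot,\cdot)$ and $\|\cdot\|$ denote the inner product and the norm in $L^2(\Omega)$, for vector or matrix fields. The letters $c$ and $C$ denote positive constants depending only on $f$ and $\Omega$. Let $\cD_\sigma$ be the space of divergence free fields in $C_0^\infty(\Omega)$, and let $\cH$ and $\cV$ be its closures in $L^2$ and $H^1$. We use the classical facts that $\cV=H^1_0\cap\{\divv u=0\}$ and that $\cD_\sigma$ is dense in the Banach space $\Phi=\cV\cap L^{r+1}$, see \cite[Chapter III]{Gal}.

If $\xi,\eta\in\R^3$ and $|\xi|\ge|\eta|$, then $|s\xi+(1-s)\eta|\ge\frac14(|\xi|+|\eta|)$ for $s\in[\frac34,1]$. Integrating $f'$ along the segment from $\eta$ to $\xi$, we find that, for all $\xi$ and $\eta$,
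\begin{equation}\label{1.f}
(f(\xi)-f(\eta))\cdot(\xi-\eta)\ge\big(\kappa_1(|\xi|+|\eta|)^{r-1}-L\big)|\xi-\eta|^2,
\end{equation}
where $\kappa_1:=4^{-r}\kappa$. In particular, $f(\xi)\cdot\xi\ge c|\xi|^{r+1}-C$. Assumption \eqref{0.f} also gives $|f(\xi)|\le C(1+|\xi|^r)$. After adding a constant to $F$, we may therefore assume that $F(\xi)$ is comparable to $1+|\xi|^{r+1}$, so that
\begin{equation}\label{1.E}
c(1+\|u\|_\Phi^2)\le E(u)\le C(1+\|u\|_\Phi^2).
\end{equation}

Since $\Phi\subset L^4$, for $u,\varphi\in\Phi$ we have
\begin{equation}\label{1.orth}
((u,\Nx)u,\varphi)=-(u\otimes u,\Nx\varphi),\qquad (u\otimes u,\Nx u)=0.
\end{equation}
Put $\langle\cN(u),\varphi\rangle:=(\Nx u-u\otimes u,\Nx\varphi)+(f(u),\varphi)$. A \emph{weak solution} of \eqref{0.BF} is a weakly continuous function $u:[0,\infty)\to\cH$ with $u(0)=u_0$ which belongs to $L^2(0,T;\cV)\cap L^{r+1}(0,T;L^{r+1})$ for all $T$ and satisfies
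\begin{equation}\label{1.weak}
\frac d{dt}(u,\varphi)+\langle\cN(u),\varphi\rangle=(g,\varphi)
\end{equation}
in the sense of distributions in time for all $\varphi\in\cD_\sigma$. By density, \eqref{1.weak} then holds for all $\varphi\in\Phi$.

\begin{lemma}\label{Lem1.mon}
For $u,v\in\Phi$, put $w:=u-v$, $\rho:=|u|+|v|$ and
$$
D(u,v):=\|\Nx w\|^2+\int_\Omega\rho^{r-1}|w|^2\,dx.
$$
Then
\begin{equation}\label{1.mon}
\langle\cN(u)-\cN(v),w\rangle\ge cD(u,v)-C\|w\|^2.
\end{equation}
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{1.tens}
|u\otimes u-v\otimes v|=|u\otimes w+w\otimes v|\le\rho|w|.
\end{equation}
Together with \eqref{1.f}, this shows that the left-hand side of \eqref{1.mon} is at least
$$
\frac12\|\Nx w\|^2+\int_\Omega\Big(\kappa_1\rho^{r-1}-\frac12\rho^2-L\Big)|w|^2\,dx.
$$
It remains to note that $\rho^2\le\kappa_1\rho^{r-1}+C$, because $r>3$.
\end{proof}

\begin{corollary}\label{Cor1.uni}
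Any two weak solutions $u,v$ with the same force $g$ satisfy $\|u(t)-v(t)\|\le e^{Ct}\|u(0)-v(0)\|$.
\end{corollary}
\begin{proof}
Let $w:=u-v$ and $q:=1+1/r$. On $(0,T)\times\Omega$ we have $u\otimes u\in L^2$ and $f(u)\in L^q$, and the same holds for $v$. Hence
$$
w\in L^2(0,T;\cV)\cap L^{r+1}(0,T;L^{r+1}),\quad \Dt w\in L^2(0,T;\cV^*)+L^q(0,T;L^q).
$$
For such functions, $\|w\|^2$ is absolutely continuous with derivative $2\langle\Dt w,w\rangle$. This is the Lions-Magenes lemma, proved by mollifying in time, see \cite[Chapter II]{CV} or \cite{KGM}. Thus $\frac d{dt}\|w\|^2\le C\|w\|^2$ by \eqref{1.mon}, and the Gronwall inequality applies.
\end{proof}

All remaining estimates will be derived in finite dimensions. Fix an increasing sequence of finite-dimensional spaces $V_n\subset\cD_\sigma$ whose union is dense in $\Phi$. A \emph{Galerkin solution} is a $V_n$-valued function $u$, locally of class $H^1$ in time, which satisfies \eqref{1.weak} for all $\varphi\in V_n$. This is a system of ODEs with a locally Lipschitz nonlinearity, so it is locally solvable for every $u(0)\in V_n$. No constant below depends on $n$.

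\begin{proposition}\label{Prop1.en}
Galerkin solutions exist for all $t\ge0$, and there is $\beta>0$, depending only on $f$ and $\Omega$, such that
\begin{equation}\label{1.en}
\|u(t)\|^2+\beta\int_0^te^{-\beta(t-s)}E(u(s))\,ds\le\|u(0)\|^2e^{-\beta t}+C(1+G(t)),
\end{equation}
where $G(t):=\int_0^te^{-\beta(t-s)}\|g(s)\|^2\,ds$.
\end{proposition}
\begin{proof}
Testing with $u$ and using \eqref{1.E} and \eqref{1.orth}, we get
$$
\frac12\frac d{dt}\|u\|^2+cE(u)\le C+(g,u).
$$
By the Poincar\'e inequality $\|u\|^2\le CE(u)$. Therefore, for small $\beta>0$,
$$
\frac d{dt}\|u\|^2+\beta\|u\|^2+\beta E(u)\le C(1+\|g\|^2).
$$
Integration gives \eqref{1.en}, which also excludes blow-up.
\end{proof}

\section{The higher energy estimate}\label{s2}
In this section we estimate the last term of \eqref{0.en}. We write $\delta_ha(t):=a(t+h)-a(t)$ and begin with a lemma that does not involve the equation.

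\begin{lemma}\label{Lem2.Y}
Let $X$ be a real Hilbert space and let $T,\gamma,A,B>0$. Let $a,b:\R\to X$ be continuous functions which are constant on $(-\infty,0]$ and on $[T,\infty)$, with $b\in H^1(0,T;X)$. Assume that $(a(t),b(t))_X=0$ and $\|b(t)\|_X\le B$ for all $t$, and that
$$
\|\delta_ha\|_{L^2(\R,X)}\le Ah^{\frac12+\gamma},\qquad \|\delta_hb\|_{L^2(\R,X)}\le Bh^{\frac12},\qquad 0<h\le T.
$$
Then
$$
\Big|\int_0^T(a,\Dt b)_X\,dt\Big|\le C_\gamma ABT^\gamma,
$$
where $C_\gamma$ depends only on $\gamma$.
\end{lemma}
\begin{proof}
For $0<h\le T$ put
$$
J(h):=\frac1h\int_\R(a(t),b(t+h))_X\,dt.
$$
By orthogonality, the integrand is equal to $(a(t),\delta_hb(t))_X$ and also to $-(\delta_ha(t),b(t+h))_X$. It vanishes outside $[-h,T]$. Since $h^{-1}\delta_hb\to\Dt b$ in $L^2(\R,X)$, the first expression shows that $J(h)\to\int_0^T(a,\Dt b)_X\,dt$ as $h\to0$. The second one gives
$$
|J(T)|\le T^{-1}\cdot AT^{\frac12+\gamma}\cdot B\sqrt{2T}=\sqrt2\,ABT^\gamma.
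$$
Using orthogonality at time $t+h$, we also have
\begin{multline*}
(\delta_ha(t),\delta_hb(t+h))_X\\
=(a(t+h),b(t+2h))_X+(a(t),b(t+h))_X-(a(t),b(t+2h))_X.
\end{multline*}
For $h\le T/2$, the integral of the right-hand side over $\R$ is $2h(J(h)-J(2h))$. Hence, by the Cauchy-Schwarz inequality,
$$
|J(h)-J(2h)|\le\tfrac12ABh^\gamma.
$$
Summing over $h=2^{-k}T$, $k\ge1$, and adding the bound for $J(T)$ completes the proof.
\end{proof}

The next proposition is the core of the paper.

\begin{proposition}\label{Prop2.main}
There is $T_0\in(0,1]$, depending only on $f$ and $\Omega$, such that every Galerkin solution satisfies
\begin{equation}\label{2.main}
E(u(t))+\int_s^t\|\Dt u\|^2\,d\tau\le6\Big(E(u(s))+\int_s^t\|g\|^2\,d\tau\Big)
\end{equation}
whenever $0\le s\le t\le s+T_0$.
\end{proposition}
\begin{proof}
After a time shift we may work on an interval $[0,T]$ with $0<T\le1$. Put
$$
M=M(T):=\max_{t\in[0,T]}E(u(t))+\int_0^T\big(\|\Dt u\|^2+\|g\|^2\big)\,dt.
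$$
This number is finite because $u$ is a Galerkin solution. In Steps 1 and 2 we restrict $u$ to $[0,T]$ and extend it by $u(0)$ for $t<0$ and by $u(T)$ for $t>T$.

\smallskip
{\it Step 1. Time differences.} Let $0<h\le T$ and $w:=\delta_hu$. We have $\|w(t)\|^2\le h\int_t^{t+h}\|\Dt u\|^2\,d\tau$, and so
\begin{equation}\label{2.w}
\sup_{t\in\R}\|w(t)\|^2\le Mh,\qquad \int_\R\|w(t)\|^2\,dt\le Mh^2.
\end{equation}
We claim that $D_h(t):=D(u(t+h),u(t))$ satisfies
\begin{equation}\label{2.D}
\int_\R D_h(t)\,dt\le CMh.
\end{equation}
For $0<t<T-h$, subtract the equations at times $t+h$ and $t$ and test with $w(t)\in V_n$. Lemma \ref{Lem1.mon} gives
$$
\frac12\frac d{dt}\|w\|^2+cD_h\le C\|w\|^2+(\delta_hg,w).
$$
The norm of $\delta_hg$ in $L^2(0,T-h;L^2)$ is at most $2M^{1/2}$. Integrating and using \eqref{2.w}, we obtain
$$
c\int_0^{T-h}D_h\,dt\le\tfrac12Mh+CMh^2+2M^{1/2}\cdot M^{1/2}h\le CMh.
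$$
The intervals $[-h,0]$ and $[T-h,T]$ have length $h$, and on them $D_h\le CM$ by \eqref{1.E}. Outside $[-h,T]$ we have $D_h=0$. This proves \eqref{2.D}.

\smallskip
{\it Step 2. The inertial term.} Let $a:=u\otimes u$ and $b:=\Nx u$, regarded as functions of time with values in $X:=L^2(\Omega;\R^{3\times3})$. They are orthogonal at each time by \eqref{1.orth}. Moreover, $\|b(t)\|^2\le2M$, and \eqref{2.D} gives
$$
\|\delta_hb\|^2_{L^2(\R,X)}\le CMh.
$$
Put $\rho(t):=|u(t+h)|+|u(t)|$ and $\theta:=\frac2{r-1}\in(0,1)$. By \eqref{1.tens}, the H\"older inequality on $\R\times\Omega$, \eqref{2.D} and \eqref{2.w},
\begin{align*}
\|\delta_ha\|^2_{L^2(\R,X)}&\le\iint\rho^2|w|^2\le\Big(\iint\rho^{r-1}|w|^2\Big)^\theta\Big(\iint|w|^2\Big)^{1-\theta}\\
&\le(CMh)^\theta(Mh^2)^{1-\theta}\le CMh^{1+2\gamma},
\end{align*}
where $\gamma=\frac{1-\theta}2$ is the exponent \eqref{0.gamma}. Lemma \ref{Lem2.Y} thus applies with $A=B=CM^{1/2}$ and yields
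\begin{equation}\label{2.in}
\Big|\int_0^T(u\otimes u,\Nx\Dt u)\,dt\Big|\le C_1T^\gamma M(T),
\end{equation}
where $C_1$ depends only on $f$ and $\Omega$.

\smallskip
{\it Step 3. Absorption.} Since $\Dt u\in V_n$ and $f=\nabla_uF$, testing with $\Dt u$ gives \eqref{0.en}. Integrate it over $[0,t]$ with $t\le T$, and apply \eqref{2.in} with $t$ in place of $T$. As $M(t)\le M(T)=M$, we get
$$
E(u(t))+\frac12\int_0^t\|\Dt u\|^2\,d\tau\le R:=E(u(0))+\frac12\int_0^T\|g\|^2\,d\tau+C_1T^\gamma M.
$$
Thus $\max_{[0,T]}E(u)\le R$ and $\int_0^T\|\Dt u\|^2\,d\tau\le2R$, whence
$$
M\le3E(u(0))+\frac52\int_0^T\|g\|^2\,d\tau+3C_1T^\gamma M.
$$
Choose $T_0\in(0,1]$ with $3C_1T_0^\gamma\le\frac12$. For $T\le T_0$ we conclude that $M\le6E(u(0))+5\int_0^T\|g\|^2\,d\tau$, which implies \eqref{2.main}.
\end{proof}

\section{Dissipativity and smoothing}\label{s3}
It remains to combine Propositions \ref{Prop1.en} and \ref{Prop2.main} and to pass to the limit.

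\begin{proof}[Proof of Theorem \ref{Th0.main}]
{\it Step 1. Galerkin solutions.} Applying \eqref{2.main} at most $\lceil2/T_0\rceil$ times, we get
\begin{equation}\label{3.loc}
E(u(t))+\int_s^t\|\Dt u\|^2\,d\tau\le C\Big(E(u(s))+\int_s^t\|g\|^2\,d\tau\Big)
\end{equation}
for $0\le s\le t\le s+2$. If $t\le2$, we take $s=0$. Since the exponential weights are then bounded below by $e^{-2\beta}$, this gives \eqref{0.dis} with $u(0)$ in place of $u_0$. If $t\ge2$, we average \eqref{3.loc} over $s\in[t-2,t-1]$ and use \eqref{1.en}:
\begin{align}
E(u(t))+\int_{t-1}^t\|\Dt u\|^2\,d\tau&\le C\int_{t-2}^t\big(E(u)+\|g\|^2\big)\,d\tau\notag\\
&\le C\big(1+\|u(0)\|^2e^{-\beta t}+G(t)\big).\label{3.large}
\end{align}
In view of \eqref{1.E} and the Poincar\'e inequality, Galerkin solutions satisfy \eqref{0.dis} for all $t\ge0$.

\smallskip
{\it Step 2. Passage to the limit.} Let $u_n$ be Galerkin solutions with $u_n(0)\in V_n$ and $u_n(0)\to u_0$ in $\Phi$. By Step 1, for every $T$ they are bounded in $C([0,T],\Phi)\cap H^1(0,T;\cH)$. By the Rellich and Arzel\`a-Ascoli theorems, a subsequence converges to some $u$ in $C([0,T],\cH)$ for every $T$, and almost everywhere in $(t,x)$. Consequently, $u_n(t)\rightharpoonup u(t)$ in $\Phi$ for every $t$, and $\Nx u_n$ and $\Dt u_n$ converge weakly in $L^2((0,T)\times\Omega)$ to $\Nx u$ and $\Dt u$.

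The functions $u_n\otimes u_n$ and $f(u_n)$ are bounded in $L^2$ and $L^{1+1/r}$ on $(0,T)\times\Omega$, respectively, and converge almost everywhere. They therefore converge weakly in these spaces to $u\otimes u$ and $f(u)$. Hence $u$ satisfies \eqref{1.weak} for $\varphi\in\bigcup_nV_n$, and by density for all $\varphi\in\Phi$. So $u$ is a weak solution, and it is the only one by Corollary \ref{Cor1.uni}. Estimate \eqref{0.dis} follows by weak lower semicontinuity.
\end{proof}

The same inequalities give the smoothing property of \cite[Theorem 3.3]{SZ}, again with a linear bound.

\begin{corollary}\label{Cor3.sm}
Let $f$ and $g$ be as in Theorem \ref{Th0.main} and let $u_0\in\cH$. Then \eqref{0.BF} has a unique weak solution, and for all $t>0$ we have $u(t)\in\Phi$ and
\begin{equation}\label{3.sm}
\|u(t)\|_\Phi^2\le C(1+t^{-1})\big(1+\|u_0\|^2e^{-\beta t}+G(t)\big).
\end{equation}
In particular, Theorem \ref{Th0.main} applies from any positive initial time.
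\end{corollary}
\begin{proof}
For Galerkin solutions and $t\ge2$, this follows from \eqref{3.large}. For $t\le2$, we average \eqref{3.loc} over $s\in[0,t]$ and use \eqref{1.en}. Passing to the limit as above, we obtain \eqref{3.sm} for $u_0\in\Phi$, together with a bound for $\int_0^T\|u\|_\Phi^2\,dt$ that depends on $u_0$ only through $\|u_0\|$.

For $u_0\in\cH$, take $u_0^k\in\Phi$ converging to $u_0$ in $\cH$. By Corollary \ref{Cor1.uni}, the corresponding solutions converge in $C([0,T],\cH)$. They are bounded in $L^2(0,T;\cV)\cap L^{r+1}(0,T;L^{r+1})$. As in Step 2 above, the limit is the weak solution with initial value $u_0$, and it inherits \eqref{3.sm}.
\end{proof}

\begin{remark}
The smoothness of $\partial\Omega$ was used only through the two facts about $\cD_\sigma$ quoted at the beginning of \S\ref{s1}, and the space dimension played no role. The proof therefore works in every bounded domain of $\R^d$, $d\ge2$, for which those facts hold.

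On the other hand, the argument gives no spatial regularity beyond $\Phi$. It bypasses the $L^2_{loc}(L^\infty)$-estimate of \cite{SZ} and does not reprove it. That estimate has independent interest, and refinements of it are used in \cite{SZ} for the higher energy identity and the strong uniform attractor, which we have not considered. Our proof also does not cover $r=3$, where $\gamma=0$.
\end{remark}

\end{document}
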